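\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic curvature of convex tube domains]{Holomorphic curvature of the K\"ahler-Einstein metric on convex tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tube over a convex domain $\Omega\subset\RR^n$ without lines carries a unique complete K\"ahler-Einstein metric with Ricci curvature $-1$. We prove that for $n=2$ its holomorphic sectional curvature lies between $-\frac76$ and $-\frac1{12}$, whatever the domain. In every dimension $n\ge3$ this curvature can be positive. We also show that the bisectional curvature is negatively pinched on the whole tube over $\{x_2>|x_1|^a\}$, for every $a>1$.
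\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$ be an open convex set containing no line, and let
$$
T_\Omega=\{z\in\CC^n\,;\ z+\bar z\in\Omega\}
$$
be the tube over it. This tube is biholomorphic to a bounded pseudoconvex domain. By Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}, it has a unique complete K\"ahler metric $g$ with $\mathrm{Ric}=-g$. Uniqueness forces $g_{i\bar j}=\partial_i\partial_j\Phi(z+\bar z)$, where $\Phi=\Phi_\Omega$ is a convex solution of
\begin{equation}\label{KE}
\det D^2\Phi=e^{\Phi}\qquad\text{in }\Omega.
\end{equation}
We write $\Hol$ and $\Bis$ for the holomorphic sectional and bisectional curvatures of $g$, normalized so that $\Hol=-1$ when $n=1$.

The Einstein equation prescribes only a trace of the curvature. A complete metric with negatively pinched holomorphic sectional curvature guarantees the existence of a K\"ahler-Einstein metric \cite{WY}, but that theorem gives no sign for the holomorphic sectional curvature of the latter. Khan and Zheng \cite[Question 1]{KZ}, in a study of tube domains, ask when it is negative. We are concerned with the following form of their question.

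\begin{question}\label{quest}
For which $n$ is $\Hol<0$ on every convex tube domain $T_\Omega\subset\CC^n$?
\end{question}

The positive results known to us either hold near the boundary or need additional structure. Cheng and Yau \cite{CY} computed the limit of the curvature at a smooth strongly pseudoconvex boundary. Bland \cite{Bland} proved negativity on the Thullen domains, where the equation reduces to an ordinary one; see also \cite{GH}, \cite{HCWZ}. Khan and Zheng obtained negativity in real directions for tubes that already carry a metric with a suitable curvature sign, such as the tube over a ball. Gontard \cite{Gon} studied the tubes over $\{x_2>x_1^{2p}\}$, which are models of boundary points of finite type. He obtained negative bounds for $\Bis$ in approach regions to the weakly pseudoconvex points. His work is related to the conjecture of Bracci, Gaussier and Zimmer \cite{BGZ} linking finite type with negative pinching. In the opposite direction, D'Atri \cite{DAtri} found homogeneous bounded domains on which $\Hol$ takes positive values. Such examples do not exist in dimension at most three, where homogeneous bounded domains are symmetric.

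We show that the answer to Question \ref{quest} is $n\le2$, and we extend Gontard's bounds to the entire model domain.

\begin{theorem}\label{thmA}
\begin{enumerate}
\item For every convex domain $\Omega\subset\RR^2$ without lines,
$$
-\frac76\le\Hol\le-\frac1{12}\qquad\text{on }T_\Omega.
$$
\item For every $n\ge3$ there is a convex domain $\Omega\subset\RR^n$ without lines such that $\Hol>\frac1{50}$ at some point of $T_\Omega$, in a real direction. For $n=3$ one may take the cone over a square.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Let $a>1$ and $\Omega_a=\{x_2>|x_1|^a\}$. There is $\varepsilon(a)>0$ such that $-1\le\Bis\le-\varepsilon(a)$ everywhere on $T_{\Omega_a}$.
\end{theorem}

The method is that of Klartag and Kolesnikov \cite{KK}, who bounded the Gauss curvature of $D^2\Phi$ for the equation $\det D^2\Phi=e^{-\Phi}$ in the plane. Following Calabi \cite{Cal}, they differentiate the equation and use the maximum principle. Their key observation is that in two dimensions the differentiated equations can be solved for the highest derivatives of $\Phi$, in terms of the gradient of the curvature. We use this observation one order higher. The fifth derivatives are expressed through the gradient of the extremal real bisectional curvature, and this produces a term of favourable sign in its Laplacian.

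The constants in Theorem \ref{thmA} are not claimed to be optimal. We do not know whether $\Bis\le0$ for all planar $\Omega$; our argument gives $\Bis\le\frac16$.

\section{Notations and preliminary results}

Subscripts of $\Phi$ denote partial derivatives. Norms, raised indices, $\nabla$, $\dv$ and the Laplace-Beltrami operator $\Delta$ refer to the Hessian metric $h=\Phi_{ij}dx^idx^j$. Put
$$
C_{ijk}=\Phi_{ijk},\qquad t=\nabla\Phi,\qquad G=|t|^2,\qquad
S_{ik,jl}=\Phi_{ijkl}-C^a_{ik}C_{ajl}.
$$
We think of $C_{ij}=C(e_i,e_j,\cdot)$ as a vector. The following formulas are standard.

\begin{enumerate}
\item The Christoffel symbols of $h$ are $\frac12C^k_{ij}$. The sectional curvature of an orthonormal pair is $\frac14\bigl(|C_{12}|^2-\langle C_{11},C_{22}\rangle\bigr)$.
\item The tensor $Q=\nabla C$ is totally symmetric, and
\begin{equation}\label{QS}
Q_{ijkl}=S_{ik,jl}+\tfrac12\bigl(\langle C_{ik},C_{jl}\rangle-\langle C_{ij},C_{kl}\rangle-\langle C_{il},C_{jk}\rangle\bigr).
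\end{equation}
\item The curvature of $g$ is $R_{i\bar jk\bar l}=-S_{ik,jl}$. For unit vectors $\xi,\zeta\in\CC^n$,
$$
\Bis(\xi,\zeta)=-S(\xi,\zeta;\bar\xi,\bar\zeta),\qquad \Hol(\xi)=\Bis(\xi,\xi).
$$
\end{enumerate}
Differentiating (\ref{KE}) gives three trace identities:
\begin{itemize}
\item[(T1)] $\Phi^{ij}C_{ijk}=\Phi_k$;
\item[(T2)] $\Phi^{ij}S_{ik,jl}=\Phi_{kl}$;
\item[(T3)] $H:=\nabla^2\Phi=h-\frac12C(t,\cdot,\cdot)$ satisfies $\Tr H=n-\frac G2$.
\end{itemize}
An affine change of coordinates alters $\Phi$ by a constant, so all these tensors are affinely invariant. By the Schwarz lemma for volume forms \cite{MY},
\begin{equation}\label{mono}
\Omega\subset\Omega'\quad\Longrightarrow\quad\Phi_\Omega\ge\Phi_{\Omega'}\ \text{ on }\Omega .
\end{equation}

From now on $n=2$, except in Section \ref{square}. Numerical indices of tensors refer to an orthonormal frame $(e_1,e_2)$. We write
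$$
\alpha=C_{111},\quad r=C_{112},\quad p=C_{122},\quad\beta=C_{222},
$$
$$
P=pe_1+re_2,\qquad N=\alpha e_1+\beta e_2,\qquad\rho=|P|.
$$
By (T1), $t=P+N$. Let $\lambda$ be four times the Gauss curvature of $h$. Then
\begin{equation}\label{lam}
\lambda=\rho^2-\langle P,N\rangle=2\rho^2-\langle t,P\rangle .
\end{equation}
For a local frame define the form $\omega$ by $\nabla e_1=\omega\, e_2$, and put $\omega_i=\omega(e_i)$ and $Z=\omega_2e_1-\omega_1e_2$. The structure equation reads
\begin{equation}\label{gauss}
\dv Z=d\omega(e_1,e_2)=-\frac\lambda4 .
\end{equation}

The main object of the paper is the function
$$
B=\min S(e_1,e_2;e_1,e_2),
$$
where the minimum is over orthonormal frames at the given point. A minimizing frame is called \emph{adapted}. Put
$$
D=B+\lambda,\qquad m=1-3B.
$$
The first variation of the frame gives $S_{11,12}=S_{22,12}$, while (T2) gives $S_{11,12}=-S_{22,12}$. Also $S_{11,22}-S_{12,12}=\lambda$ by the definition of $S$. So in an adapted frame
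\begin{equation}\label{Scomp}
S_{12,12}=B,\quad S_{11,11}=S_{22,22}=1-B,\quad S_{11,22}=D,\quad S_{11,12}=S_{22,12}=0.
\end{equation}
Rotating the frame by $\theta$ changes $S_{12,12}$ into $B+\frac12(m-D)\sin^22\theta$. Hence $m\ge D$. Where $m>D$ the minimum is nondegenerate. There the adapted frame is unique up to finitely many choices, and both it and $B$ are smooth.

\begin{lemma}\label{bis}
To a unit vector $\xi=\xi_1e_1+\xi_2e_2$ associate the unit vector $u\in\RR^3$ given by $u_2+iu_1=2\xi_1\bar\xi_2$ and $u_3=|\xi_1|^2-|\xi_2|^2$. Let $u'$ correspond to $\zeta$. In an adapted frame,
$$
\Bis(\xi,\zeta)=-\frac12\Bigl(1+\sum_{i=1}^3a_iu_iu_i'\Bigr),
$$
where $a_1=-\lambda$, $a_2=2B+\lambda$, $a_3=1-2B$. Moreover, $a_2\le a_3$.
\end{lemma}

\begin{proof}
By (\ref{Scomp}), $-\Bis(\xi,\zeta)$ equals
$$
(1-B)\bigl(|\xi_1\zeta_1|^2+|\xi_2\zeta_2|^2\bigr)+B|\xi_1\zeta_2+\xi_2\zeta_1|^2+2D\,\mathrm{Re}\bigl(\xi_1\zeta_1\bar\xi_2\bar\zeta_2\bigr).
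$$
Expanding in $u$ and $u'$ gives the formula. Finally, $a_3-a_2=m-D$.
\end{proof}

Two more facts are needed, and both are proved in the Appendix. The first is a form of the affine rescaling of Frankel \cite{Fr}; compare \cite{BH}.

\begin{lemma}\label{compact}
Let $\Omega_i\subset\RR^2$ be convex domains without lines and let $x_i\in\Omega_i$. After affine changes of coordinates sending $x_i$ to $0$, a subsequence of $\Phi_{\Omega_i}$ converges in $C^\infty$, on a fixed disc around $0$, to a convex solution of (\ref{KE}).
\end{lemma}

Consider a continuous affine invariant of finitely many derivatives of $\Phi$, and a family of domains. By the lemma, the supremum of the invariant over the family is finite, and it is attained as an interior maximum by a local limit solution. The same holds for the infimum. We call the origin of this limit an \emph{extremal point}. All our differential identities are local, so they apply there.

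\begin{proposition}\label{apriori}
For every convex domain $\Omega\subset\RR^2$ without lines,
$$
G\le4,\qquad-\frac12\le\lambda\le\frac23 .
$$
If $\Omega$ is unbounded, then $\lambda\le0$.
\end{proposition}

\section{Main result}

\begin{theorem}\label{mainth}
Where $m>D$, we have in an adapted frame
\begin{equation}\label{gradlam}
\nabla\lambda=-mP-DN,
\end{equation}
\begin{equation}\label{gradB}
\nabla B=(m-D)Z+\tfrac12(m+D)P.
\end{equation}
At a critical point of $B$ in this region,
\begin{equation}\label{lapB}
\Delta B=mB+D^2-2m\kappa\rho^2,\qquad\text{where }\kappa=\frac{m+D}{m-D}.
\end{equation}
\end{theorem}

We first draw the consequences and prove the theorem at the end of the section.

\begin{corollary}\label{corA}
For every planar $\Omega$ we have $B\ge-\frac16$, and Theorem \ref{thmA}(1) holds.
\end{corollary}

\begin{proof}
Let $-b$ be the infimum of $B$ over all domains, and suppose $b>\frac16$. At an extremal point $m=1+3b$ and $D=\lambda-b$. By Proposition \ref{apriori},
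$$
m-D=1+4b-\lambda>0,\qquad m+D=1+2b+\lambda>0 .
$$
Thus $\kappa>0$, and $\Delta B\ge0$ yields
\begin{equation}\label{key}
D^2\ge b(1+3b)+2m\kappa\rho^2 .
\end{equation}

{\bf Step 1. The case $\lambda\ge0$.} Here $-b\le D<\frac12$. But $b(1+3b)$ exceeds both $b^2$ and $\frac14$, contradicting (\ref{key}).

\medskip
{\bf Step 2. The case $\lambda<0$.} Put $\ell=-\lambda\le\frac12$. By (\ref{lam}) and $G\le4$,
\begin{equation}\label{ellrho}
\ell\le2\rho-2\rho^2 .
\end{equation}
Inequality (\ref{key}) becomes
$$
\ell^2+2\ell b-b-2b^2\ge2\rho^2\,\frac{(1+3b)(1+2b-\ell)}{1+4b+\ell}.
$$
As a function of $b>0$ the left side is strictly decreasing. The fraction on the right is increasing, as its logarithmic derivative shows. Comparing with $b=\frac16$ we get
\begin{equation}\label{sixth}
\Bigl(\ell+\frac23\Bigr)\Bigl(\ell-\frac13\Bigr)>3\rho^2\,\frac{4-3\ell}{5+3\ell}.
\end{equation}
In particular $\ell>\frac13$. Since $2\rho\le3\rho^2+\frac13$, inequality (\ref{ellrho}) gives $\rho^2\ge\ell-\frac13$. Then (\ref{sixth}) implies $9\ell^2+48\ell>26$, so $\ell>0.49$. Returning to (\ref{ellrho}) we find $\rho>0.42$. The right side of (\ref{sixth}) is now larger than $\frac{15}{13}(0.42)^2>\frac15$, whereas the left side is at most $\frac7{36}$. This contradiction proves $B\ge-\frac16$.

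\medskip
{\bf Step 3. The curvature.} In Lemma \ref{bis} we now have
$$
-\frac23\le a_1\le\frac12,\qquad-\frac56\le a_2\le a_3\le\frac43 .
$$
Since $\Hol=-\frac12\bigl(1+\sum a_iu_i^2\bigr)$, we conclude that $-\frac76\le\Hol\le-\frac1{12}$. The same bounds give $\Bis\le\frac16$.
\end{proof}

\begin{corollary}\label{corB}
On $\Omega_a$ we have $\inf B>0$, and Theorem \ref{thmB} holds.
\end{corollary}

\begin{proof}
{\bf Step 1. The Killing field.} Put $\mu=1/a$, $\tau=1+\mu$, $A=\mathrm{diag}(\mu,1)$ and $V(x)=Ax$. The maps $e^{sA}$ preserve $\Omega_a$, so $\Phi(e^{sA}x)=\Phi(x)-2\tau s$. Successive differentiations give
\begin{equation}\label{kill}
\langle t,V\rangle=-2\tau,\qquad V=-A^*t,\qquad C(V,\cdot,\cdot)=-(A+A^*),
\end{equation}
where $A^*$ is the adjoint with respect to $h$. Hence $\nabla V=\frac12(A-A^*)$. The function $\Phi$ is convex and even in $x_1$, so
\begin{equation}\label{normV}
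|V|^2=-\langle t,AV\rangle=2\tau+\mu(1-\mu)\,x_1\partial_{x_1}\Phi\ge2\tau .
\end{equation}
Put $\eta=2\tau/|V|^2\in(0,1]$.

Consider a point with $m>D$. Let $\nu=V/|V|$, and complete it to an orthonormal frame $(\nu,\nu^\perp)$ oriented like the adapted frame. Subscripts $\nu$ and $\perp$ denote components in this frame. Since $\lambda$ is constant along $V$, formula (\ref{gradlam}) and $t=P+N$ give
\begin{equation}\label{rel1}
(m-D)P_\nu=-D\,t_\nu .
\end{equation}

Let $(A_{ij})$ be the matrix of $A$ in the frame $(\nu,\nu^\perp)$. Its trace is $\tau$ and its determinant is $\mu$. Solving $A^*t=-V$ we get
$$
t_\nu=-|V|A_{22}/\mu,\qquad t_\perp=|V|A_{12}/\mu .
$$
With the first identity in (\ref{kill}) this shows $A_{22}=\mu\eta$. Therefore
$$
A_{12}A_{21}=(\tau-\mu\eta)\mu\eta-\mu=-\mu(1-\eta)(1-\mu\eta).
$$
The flow of $V$ preserves the adapted frame. So $\omega(V)=\langle\nabla_{e_1}V,e_2\rangle=\frac12(A_{21}-A_{12})$, this difference being the same in all frames of a given orientation. Since $Z_\perp=-\omega(\nu)$,
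\begin{equation}\label{rel2}
2Z_\perp t_\perp=\frac{A_{12}^2-A_{12}A_{21}}{\mu}\ge(1-\eta)(1-\mu\eta).
\end{equation}

{\bf Step 2. The maximum principle.} Suppose $\inf B\le0$. By invariance, we may take a minimizing sequence $x^{(i)}$ on the line $x_2=1$. Pass to an extremal point. There $B\le0$, and $-\frac12\le\lambda\le0$ by Proposition \ref{apriori}. Hence $D\le0$ and $m+D>0$. In particular $m>D$, so along a subsequence the adapted frames converge smoothly. We may assume that $\nu$ and $\eta$ converge too. Then (\ref{rel1}) and (\ref{rel2}) hold at the extremal point, with $\eta\in[0,1]$.

Put $\delta=-D/m\in[0,1)$, so that $\kappa=\frac{1-\delta}{1+\delta}$ and $\lambda=-m\delta-B$. As $\nabla B=0$, formula (\ref{gradB}) gives $Z=-\frac\kappa2P$. Our two relations become
\begin{equation}\label{rel3}
(1+\delta)P_\nu=\delta t_\nu,\qquad-\kappa P_\perp t_\perp\ge(1-\eta)(1-\mu\eta)\ge0 .
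\end{equation}
Multiplying (\ref{lam}) by $\delta$ and using (\ref{rel3}),
$$
\delta\lambda\ge2\delta\rho^2-(1+\delta)P_\nu^2=-(1-\delta)\rho^2+(1+\delta)P_\perp^2 .
$$
Thus $2\kappa\rho^2\ge\frac{2\delta(m\delta+B)}{1+\delta}+2P_\perp^2$, and (\ref{lapB}) yields
$$
0\le\frac{\Delta B}m=B+m\delta^2-2\kappa\rho^2\le\kappa(B-m\delta^2)-2P_\perp^2 .
$$
It follows that $B=\delta=P_\perp=0$. Hence $\lambda=0$, and $\eta=1$ by (\ref{rel3}).

\medskip
{\bf Step 3. The axis.} By (\ref{normV}) and strict convexity, $\eta\to1$ forces $x^{(i)}\to(0,1)$. At this point the reflection symmetry and (\ref{kill}) give, in the frame $(\nu,\nu^\perp)$,
$$
C_{111}=-\frac2{|V|},\qquad C_{122}=-\frac{2\mu}{|V|},\qquad C_{112}=C_{222}=0 .
$$
So $\lambda(0,1)=-2\mu(1-\mu)/\tau\ne0$, contradicting Step 2. Therefore $b_0:=\inf B>0$.

In Lemma \ref{bis} we have $0\le a_1\le\frac12$ and $-\frac12\le a_2\le a_3\le1-2b_0$. Consequently $-1\le\Bis\le-\min(b_0,\frac14)$.
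\end{proof}

It remains to prove Theorem \ref{mainth}. We work in a smooth adapted frame. By (\ref{QS}) and (\ref{Scomp}),
\begin{equation}\label{Qcomp}
\begin{aligned}
Q_{1111}&=1-B-\tfrac12(\alpha^2+r^2),&\qquad Q_{1112}&=-\tfrac12r(\alpha+p),\\
Q_{1122}&=B-\tfrac12(\alpha p+\beta r),& Q_{1222}&=-\tfrac12p(\beta+r).
\end{aligned}
\end{equation}
Exchanging $e_1$ and $e_2$ exchanges $\alpha$ with $\beta$ and $p$ with $r$, and reverses the sign of $\omega$. So it suffices to check the first component of each vector identity.

\begin{lemma}\label{lem1}
Formula (\ref{gradlam}) holds, and
$$
\dv P=2B-\langle P,N\rangle+\langle Z,3P-N\rangle .
$$
\end{lemma}

\begin{proof}
The function $\lambda=p^2+r^2-\alpha p-\beta r$ is a contraction of $C\otimes C$. Hence
\begin{align*}
e_1(\lambda)&=(2p-\alpha)Q_{1122}+(2r-\beta)Q_{1112}-pQ_{1111}-rQ_{1222}\\
&=(2p-\alpha)B-p(1-B)-\alpha\lambda=-mp-D\alpha .
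\end{align*}
Next,
$$
e_1(p)=Q_{1122}+\omega_1(\beta-2r),\qquad e_2(r)=Q_{1122}+\omega_2(2p-\alpha).
$$
Since $\dv e_1=\omega_2$ and $\dv e_2=-\omega_1$, the formula for $\dv P$ follows.
\end{proof}

The next lemma is the elimination of the fifth derivatives.

\begin{lemma}\label{lem2}
Formula (\ref{gradB}) holds.
\end{lemma}

\begin{proof}
In affine coordinates, the definition of $S$ gives
$$
\partial_sS_{ik,jl}+C^a_{ik}S_{as,jl}=\Phi_{ijkls}-C^a_{jl}\Phi_{aiks},
$$
which is symmetric in $s,i,k$. Pass to covariant derivatives and subtract the symmetric expression $C^a_{si}S_{ak,jl}+C^a_{sk}S_{ai,jl}+C^a_{ik}S_{as,jl}$. We find that the tensor
\begin{align*}
W_{sik,jl}=\nabla_sS_{ik,jl}&-\tfrac12\bigl(C^a_{si}S_{ak,jl}+C^a_{sk}S_{ia,jl}\bigr)\\
&+\tfrac12\bigl(C^a_{sj}S_{ik,al}+C^a_{sl}S_{ik,ja}\bigr)
\end{align*}
is symmetric in $s,i,k$. We compare two of its components using (\ref{Scomp}). In $W_{112,12}$ the two brackets cancel, and $\nabla_1S_{12,12}=e_1(B)$. For $W_{211,12}$, the component $S_{11,12}$ vanishes identically, so
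$$
\nabla_2S_{11,12}=-\omega_2\bigl(2B+D-(1-B)\bigr)=(m-D)\omega_2 .
$$
The brackets contribute $-pB+\frac12p(D+1-B)=\frac12(m+D)p$. Hence $e_1(B)=(m-D)\omega_2+\frac12(m+D)p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Only (\ref{lapB}) is left. At a critical point of $B$ we have $Z=-\frac\kappa2P$, $\nabla m=0$ and $\nabla D=-mP-DN$. Also $\langle P,N\rangle=\rho^2-\lambda$. Take the divergence of (\ref{gradB}) and use (\ref{gauss}) and Lemma \ref{lem1}:
\begin{align*}
\Delta B={}&-\frac{(m-D)\lambda}4-\frac{1+\kappa}2\bigl((m+D)\rho^2-D\lambda\bigr)\\
&+\frac{m+D}2\Bigl(2B-(1+\kappa)\rho^2+\lambda-\frac{\kappa\lambda}2\Bigr).
\end{align*}
Since $1+\kappa=\frac{2m}{m-D}$, the coefficient of $\rho^2$ is $-2m\kappa$. The coefficient of $\lambda$ is
$$
\frac{-(m-D)^2+4mD-(m+D)^2}{4(m-D)}+\frac{m+D}2=D .
$$
The remaining term is $(m+D)B$, and $(m+D)B+D\lambda=mB+D^2$.
\end{proof}

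\section{Examples}

\subsection{Quadrant and parabola}
For the quadrant, $e^\Phi=4/(x_1x_2)^2$ and the tube is a bidisc. Here $G=4$, $\lambda=B=0$, and $\Hol$ ranges over $[-1,-\frac12]$. So the bounds $G\le4$ and $\lambda\le0$ in Proposition \ref{apriori} are sharp. For $\Omega_2$ we have $e^\Phi=18/(x_2-x_1^2)^3$ and the tube is a ball. Here $G=3$, $\lambda=-\frac13$, $B=\frac13$ and $\Hol=-\frac23$.

\subsection{Bounded domains}
In Theorem \ref{thmA}(1), $\Hol$ cannot be replaced by the Riemannian sectional curvature. The real slice of $T_\Omega$ is fixed by conjugation, so it is totally geodesic, and its metric is a multiple of $h$. If $\Omega$ is bounded, comparison with quadrants shows that $\Phi\to\infty$ at $\partial\Omega$. At the minimum point of $\Phi$ we have $t=0$, and $\lambda\ge0$ by (\ref{lam}).

\subsection{Cone over a square}\label{square}
We now prove Theorem \ref{thmA}(2). The metric of a product is the product metric, so it suffices to treat $n=3$ and then multiply by half-lines. Let
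$$
\Omega=\{x\in\RR^3\,;\ |x_1|<x_3,\ |x_2|<x_3\}.
$$
By uniqueness $\Phi(sx)=\Phi(x)-6\log s$. Therefore
$$
t=-x,\qquad G=6,\qquad C(t,\cdot,\cdot)=2h,\qquad H=0 .
$$
The level surface $\Sigma=\{\Phi=0\}$ is thus totally geodesic. The restriction $E$ of $C$ to $\Sigma$ is trace-free, and $\nabla E$ is the restriction of $Q$. Let $c$ be the maximum of $E(v,v,v)$ over unit vectors $v$. The Gauss curvature of $\Sigma$ is
\begin{equation}\label{KSigma}
\frac14\Bigl(2c^2-\frac23\Bigr)=-\frac16(1-3c^2).
\end{equation}
At a zero of $E$, formula (\ref{QS}) gives, for a unit vector $v$ tangent to $\Sigma$,
\begin{equation}\label{holcone}
-\Hol(v)=Q(v,v,v,v)+\tfrac12|C(v,v,\cdot)|^2=\nabla E(v,v,v,v)+\tfrac13 .
\end{equation}

We use two known results. First, $\Sigma$ is a complete hyperbolic affine sphere asymptotic to $\partial\Omega$, and $h|_\Sigma$ and $E$ are constant multiples of its Blaschke metric and cubic form \cite{Loftin}, \cite{Fox}. Second, by Dumas and Wolf \cite{DW}, the affine sphere over a convex polygon with $d+3$ vertices is conformally equivalent to $\CC$, and its cubic form is the real part of a polynomial cubic differential of degree $d$.

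For the square $d=1$, so we may write $E=\mathrm{Re}(\gamma z\,dz^3)$ and $h|_\Sigma=6e^u|dz|^2$. After rescaling $z$ we have $3c^2=|z|^2e^{-3u}$. With $\Delta_0$ the flat Laplacian, (\ref{KSigma}) becomes
\begin{equation}\label{wang}
\Delta_0u=2e^u-2|z|^2e^{-2u}\qquad\text{on }\CC .
\end{equation}
At $z=0$ the form $E$ vanishes, and $\nabla E(v,v,v,v)=\mathrm{Re}(\gamma v^4)$ ranges over an interval $[-q,q]$. Here $q$ is the limit of the ratio of $c$ to the distance from $0$. Hence
\begin{equation}\label{q}
q^2=\frac{e^{-4u(0)}}{18}.
\end{equation}

\begin{lemma}\label{barrier}
Every solution of (\ref{wang}) satisfies $e^{2u(0)}\le\frac23$.
\end{lemma}

\begin{proof}
Let $\psi=\bigl(\frac23+\frac8{15}|z|^2\bigr)^{1/2}$, so that $\Delta_0\log\psi=\frac{32}{45}\psi^{-4}$. We have
$$
\psi^5-|z|^2\psi^2=\psi^5-\tfrac{15}8\psi^4+\tfrac54\psi^2 .
$$
The derivative of the last polynomial is $\frac52\psi(\psi-1)^2(2\psi+1)\ge0$. Its value at $\psi=\sqrt{2/3}$ is $(2/3)^{5/2}>\frac{16}{45}$. Therefore
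$$
\Delta_0\log\psi\le2\psi-2|z|^2\psi^{-2}.
$$
Put $f=u-\log\psi$. Where $f>0$ we get $\Delta_0f\ge2\psi(e^f-1)\ge\frac12f^2$. The function $f_L=48L^2(L^2-|z|^2)^{-2}$ satisfies $\Delta_0f_L\le\frac12f_L^2$ in the disc $|z|<L$ and blows up on its boundary. So $f-f_L$ cannot have a positive maximum, and $f(0)\le48/L^2$. Let $L\to\infty$.
\end{proof}

By (\ref{q}) and the lemma, $q^2\ge\frac18$. By (\ref{holcone}), some real direction at $z=0$ has
$$
\Hol(v)=q-\frac13\ge\frac1{\sqrt8}-\frac13>\frac1{50}.
$$
This completes the proof of Theorem \ref{thmA}.

\begin{remark}
The corners play no essential role. The K\"ahler-Einstein metrics of an exhaustion by strongly pseudoconvex domains converge smoothly on compact sets \cite{CY}, \cite{MY}. Hence for each $n\ge3$ there is also a bounded, smooth, strongly convex domain in $\CC^n$ on which $\Hol$ takes a positive value.
\end{remark}

\section{Appendix}

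Here $n=2$. We prove Lemma \ref{compact} and Proposition \ref{apriori}.

\subsection{Compactness}

\begin{proof}[Proof of Lemma \ref{compact}]
Translate $x_i$ to $0$ and write $\Omega=\Omega_i$. The set $\Omega\cap(-\Omega)$ is bounded, since $\Omega$ has no line. By John's theorem we may assume that it contains the open unit disc and lies in the disc of radius $\sqrt2$. Then $\Omega$ contains a fixed square, and (\ref{mono}) bounds $\Phi$ from above on $\{|x|\le\frac12\}$.

Every line through $0$ meets $\partial\Omega$ within distance $\sqrt2$. Choose such a boundary point and a linear form $l_1$ equal to $1$ there, with $l_1<1$ on $\Omega$. Choose $l_2$ in the same way, using a boundary point on $\ker l_1$. The Euclidean norms of $l_1,l_2$ are at most $1$, and $|\det(l_1,l_2)|\ge\frac12$. Comparison with the quadrant $\{l_1<1,\ l_2<1\}$ gives
$$
e^\Phi\ge\frac{4\det(l_1,l_2)^2}{(1-l_1)^2(1-l_2)^2}\ge\frac1{16}\qquad\text{for }|x|<1 .
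$$
So the potentials are uniformly bounded on a fixed disc, and by convexity uniformly Lipschitz on a smaller one. In the plane, two-sided bounds on $\det D^2\Phi$ then give a uniform modulus of strict convexity (Alexandrov and Heinz). Caffarelli's interior $C^{2,\alpha}$ estimate and Schauder theory bound all derivatives; see \cite{Fig}. The Arzel\`a-Ascoli theorem finishes the proof.
\end{proof}

\subsection{First-order estimate}

Gradient bounds of this kind appear in \cite{Fox}; we include the short argument. By Bochner's formula and (T3),
\begin{equation}\label{bochner}
\Delta G=2|H|^2-\langle t,\nabla G\rangle+\tfrac12\lambda G .
\end{equation}
At a critical point of $G$ with $G>0$ we have $Ht=0$. In a frame with $e_1=t/|t|$ this means $\alpha=2/\sqrt G$, $r=0$ and $p=\sqrt G-2/\sqrt G$. Also $|H|^2=(\Tr H)^2$. Hence at such a point
\begin{equation}\label{critG}
\lambda=\frac{(G-2)(G-4)}G,\qquad\Delta G=(G-3)(G-4).
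\end{equation}
At an extremal point for $\sup G$ this gives $G\le4$. By (\ref{lam}), $\lambda\ge-G/8\ge-\frac12$.

\subsection{Third-order estimates}

Let $E$ be the trace-free part of $C$:
$$
C_{ijk}=E_{ijk}+\tfrac14(t_ih_{jk}+t_jh_{ik}+t_kh_{ij}).
$$
Let $c$ be the maximum of $E(v,v,v)$ over unit vectors, and put $R=E(t,t,t)$. Where $c>0$ there is a smooth local frame with $E_{111}=-E_{122}=c$ and $E_{112}=E_{222}=0$. From (\ref{lam}),
\begin{equation}\label{lamc}
\lambda=2c^2-\frac G8 .
\end{equation}
We write $E(t)$ and $E(t,t)$ for the partial contractions, so that $|E(t)|^2=2c^2G$ and $|E(t,t)|^2=c^2G^2$. By (T3), the trace-free part of $H$ is
\begin{equation}\label{H0}
H^\circ=-\tfrac12E(t)-\tfrac14\bigl(t\otimes t-\tfrac G2h\bigr).
\end{equation}

\begin{lemma}\label{lapc}
Where $c>0$,
$$
\Delta\log c=\frac{3\lambda}4-\frac12+\frac G4+\frac{12R+G^2}{256c^2}+\frac{E(t,t,\nabla\log c)}{8c^2}.
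$$
\end{lemma}

\begin{proof}
In the frame above, the identities $\nabla_2C_{111}=\nabla_1C_{112}$ and $\nabla_2C_{112}=\nabla_1C_{122}$ read
$$
3c\,\omega_1=e_2(c)+\tfrac12H_{12},\qquad3c\,\omega_2=-e_1(c)+\tfrac14(H_{11}-H_{22}).
$$
By (\ref{H0}) this is
\begin{equation}\label{Zc}
3Z=-\nabla\log c-\frac t4-\frac{E(t,t)}{16c^2}.
\end{equation}
The symmetry of $Q$ and (T1) give $\dv C=H$, whence $\dv E=\frac12H^\circ$. Therefore
$$
\dv E(t,t)=\tfrac12H^\circ(t,t)+2\langle E(t),H^\circ\rangle=-\tfrac34R-\tfrac1{16}G^2-2c^2G ,
$$
where the left side is the divergence of the vector field $E(t,t)$. Now take the divergence of (\ref{Zc}), using (\ref{gauss}) and $\dv t=2-\frac G2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
{\bf Step 1. The bound $\lambda\le\frac23$.} At an extremal point for $\sup c$, which we may assume positive, put $y=\sqrt G/c$. Since $|R|\le cG^{3/2}$, Lemma \ref{lapc} and (\ref{lamc}) give
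$$
0\ge\Delta\log c\ge\frac{3c^2-1}2+\frac G{256}\,(40-12y+y^2)\ge\frac{3c^2-1}2 .
$$
Thus $c^2\le\frac13$ for all domains, and $\lambda\le\frac23$.

\medskip
{\bf Step 2. Critical points of $\lambda$.} Put $w=16c^2=8\lambda+G$ and $\sigma=2-\frac34G$. Then $\nabla G=2Ht=\sigma t-E(t,t)$. At a critical point of $\lambda$ with $c>0$ we have $\nabla w=\nabla G$. Using $\Delta w=2w\Delta\log c+|\nabla w|^2/w$ and Lemma \ref{lapc}, and then (\ref{bochner}) and (\ref{H0}), we get
\begin{align*}
\Delta w&=w\Bigl(\frac{3\lambda}2-1+\frac G2\Bigr)+\frac{3R}2+\frac{G^2}{16}+\frac{\sigma^2G}w,\\
\Delta G&=\Bigl(2-\frac G2\Bigr)^2+\frac{wG}{16}+\frac{3R}2+\frac{G^2}{16}-\sigma G+\frac{\lambda G}2 .
\end{align*}
Subtracting and factoring,
\begin{equation}\label{critlam}
(8\lambda+G)\,\Delta\lambda=2\lambda(3\lambda+1)(2\lambda+G-2).
\end{equation}
This is the counterpart, for the opposite sign in the equation, of the main identity of \cite{KK} at a critical point.

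\medskip
{\bf Step 3. Unbounded domains.} Let $G_*=\inf G$ and $\lambda_*=\sup\lambda$, both taken over all unbounded domains. An unbounded $\Omega$ satisfies $\Omega+sv\subset\Omega$ for some $v\ne0$ and all $s>0$. By (\ref{mono}), $\Phi$ is non-increasing in the direction $v$. Each local limit is therefore non-increasing in some direction. Being strictly convex, it has no critical point. Hence $G_*>0$.

Suppose $\lambda_*>0$. Applying (\ref{critlam}) at an extremal point for $\lambda_*$ gives $G_*\le2-2\lambda_*<2$. Applying (\ref{critG}) at an extremal point for $G_*$ then gives
$$
\frac{(2-G_*)(4-G_*)}{G_*}\le\lambda_*\le\frac{2-G_*}2 .
$$
This is impossible for $0<G_*<2$. So $\lambda_*\le0$.
\end{proof}

\end{document}
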